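\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\proj}{\operatorname{proj}\nolimits}
\newcommand{\V}{\operatorname{V}\nolimits}
\newcommand{\HMF}{\operatorname{\mathbf{HMF}}\nolimits}
\newcommand{\stMCM}{\operatorname{\underline{\mathbf{MCM}}}\nolimits}
\newcommand{\sing}{\operatorname{\mathbf{D_{sg}}}\nolimits}
\newcommand{\Kac}{\operatorname{\mathbf{K_{ac}}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Matrix factorizations and first syzygies]{Complete intersections,
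matrix factorizations and first syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bergh and Jorgensen which
identifies homotopy categories of matrix factorizations with subcategories,
defined by support varieties, of the singularity category of a complete
intersection. A short lemma on the first syzygy of a module takes the place
of the theory of cohomology operators.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Eisenbud showed in \cite{Eisenbud} that the maximal Cohen-Macaulay modules
over a hypersurface are the cokernels of matrix factorizations. Buchweitz
\cite{Buchweitz} and Orlov \cite{Orlov1} turned this into a description of
the singularity category. Bergh and Jorgensen extended the description in
\cite[Theorem 3.5]{BJ1} to a complete intersection $R=S/(x)$, where $S$ is a
complete intersection of codimension one less. The factorizations of $x$ over
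$S$ then correspond to the objects whose support variety meets the hyperplane
determined by $S$ only in the origin.

Their theorem has two halves. The first says that the cokernel functor is
fully faithful, and that its image is given by the modules of finite
projective dimension over $S$. This is known in much greater generality; see
\cite{Orlov2}, \cite{BurkeWalker} and \cite[Theorem 7.2]{Chen}. We prove it
by the classical module-theoretic method of \cite[Section 6]{Eisenbud} and
\cite[Chapter 7]{Yoshino}, which avoids the lifting of chain maps and
homotopies in \cite{BJ1}, and we claim no novelty for this part.

The second half is the deeper one. It says that finite projective dimension
over $S$ can be tested on hypersurfaces, in analogy with Dade's lemma
\cite[Lemma 11.8]{Dade}. In \cite{BJ1} it is quoted from the theory of
\cite{Avramov} and \cite{AvramovBuchweitz}, which rests on cohomology
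operators, the finite generation of cohomology over them, and the
Nullstellensatz. The most elementary earlier proof known to us is that of
\cite{BJ3}, which applies to pairs of modules. It constructs Eisenbud
operators on a resolution, compares them over different hypersurfaces, and
identifies them with the connecting maps of a change of rings sequence. The
case of projective dimension is credited there to \cite[Corollary 2.2]{HJK},
whose proof we have not compared with ours.

In this paper we prove the second half from a presentation $M=F/K$ alone. As
in \cite{BJ3}, we reduce to two equations and finish by choosing an
eigenvalue. The simplification is Lemma \ref{Lem:syzygy}: the linear maps
needed for this are just the multiplications $F\to K$ by the equations
themselves. No operators or long exact sequences occur. Apart from textbook
commutative algebra, we quote only what is needed to make sense of the
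statement, namely Buchweitz's equivalences, Tate's resolution of the residue
field, and the existence of residue field extensions.

One point in the statement needs care. The varieties in \cite{BJ1} are taken
from \cite{BJ2}, where they are formed after passing to an algebraically
closed residue field, but this convention is not repeated in \cite{BJ1}. With
the convention, we prove the theorem for every residue field. Without it, we
prove the theorem when the field is algebraically closed or the codimension is
at most two, and Example \ref{Ex:real} shows that it can fail otherwise.

\section{Preliminaries}\label{Sec:pre}

Rings are commutative and Noetherian, and modules are finitely generated. We
use the following standard facts about a local ring $(P,\m)$; see
\cite[Chapter 1]{BrunsHerzog}. A nonzero module $M$ of finite projective
dimension satisfies the Auslander-Buchsbaum formula
$\pd_PM=\depth P-\depth M$. All sufficiently high syzygies of a module have
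depth at least $\depth P$. If an ideal $J$ is generated by a regular sequence,
then every minimal generating set of $J$ is a regular sequence. In particular,
a Koszul complex shows that
\begin{equation}\label{Eq:koszul}
\pd_{P/(y)}P/J<\infty\quad\text{for all }y\in J\setminus\m J.
\end{equation}

\subsection*{Matrix factorizations}

Let $x$ be a non-zerodivisor in a ring $S$. A \emph{matrix factorization}
$(F,G,\phi,\psi)$ of $x$ consists of free $S$-modules and maps
$\phi\colon F\to G$ and $\psi\colon G\to F$ with $\psi\phi=x\cdot1_F$ and
$\phi\psi=x\cdot1_G$. Both maps are then injective. A morphism
$(F_1,G_1,\phi_1,\psi_1)\to(F_2,G_2,\phi_2,\psi_2)$ consists of maps
$f\colon F_1\to F_2$ and $g\colon G_1\to G_2$ with $g\phi_1=\phi_2f$ and
$f\psi_1=\psi_2g$. It is \emph{nullhomotopic} if
$$f=s\phi_1+\psi_2t\qquad\text{and}\qquad g=t\psi_1+\phi_2s$$
for some $s\colon G_1\to F_2$ and $t\colon F_1\to G_2$. Factoring out these
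morphisms gives the homotopy category $\HMF(S,x)$. We regard a factorization
as a two-periodic sequence of maps with $F$ in the even degrees. The usual
formulas for the suspension and mapping cone of complexes then define the
triangulated structure of $\HMF(S,x)$.

For a Gorenstein local ring $R$, we write $\Kac(\proj R)$ for the homotopy
category of acyclic complexes of free modules, $\stMCM(R)$ for the category of
maximal Cohen-Macaulay modules modulo the maps that factor through a free
module, and $\sing(R)$ for the bounded derived category modulo the perfect
complexes. By \cite[Theorem 4.4.1]{Buchweitz} there are triangle equivalences
\begin{equation}\label{Eq:buchweitz}
\Kac(\proj R)\longrightarrow\stMCM(R)\longrightarrow\sing(R),
\end{equation}
where the first takes the image of the zeroth differential and the second
takes the stalk complex. Thus every $M\in\sing(R)$ is isomorphic to a maximal
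Cohen-Macaulay module $X_M$, which is unique up to free summands.

\subsection*{Complete intersections}

Let $(Q,\n,k)$ be a regular local ring, let $I$ be generated by a regular
sequence of length $c\ge1$ in $\n^2$, and put $R=Q/I$ and $V=I/\n I$. Write
$\overline y$ for the class in $V$ of $y\in I$. For an $R$-module $M$,
consider the set
\begin{equation}\label{Eq:variety}
\{0\}\cup\{\overline y\in V\setminus\{0\}\mid\pd_{Q/(y)}M=\infty\}.
\end{equation}

The condition does not depend on the lifting $y$. For completeness we recall
why, following the idea of \cite[Theorem 2.1]{AvramovIyengar}. Let
$z_1,\dots,z_e$ minimally generate $\n$, and write $y=\sum a_iz_i$. By
\cite[Theorem 4]{Tate}, one obtains a free resolution of $k$ over $Q/(y)$ by
adjoining exterior variables $T_i$ with $\partial T_i=z_i$ and a divided power
variable $U$ with $\partial U=\sum a_iT_i$. A change of $y$ by an element of
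$\n I$ is achieved by changing the $a_i$ by elements of $I$, and this does not
alter the tensor product of the resolution with $M$. Hence
$\operatorname{Tor}^{Q/(y)}_*(k,M)$ depends only on $\overline y$.

Now fix a flat local extension $Q\to Q'$ such that $\n Q'$ is the maximal
ideal of $Q'$ and the residue field $k'$ is algebraically closed. One exists
by \cite[Appendice, Th\'eor\`eme 1, Corollaire]{Bourbaki}. The ring $Q'$ is
regular, regular sequences in $Q$ remain regular in $Q'$, and
$IQ'/\n IQ'=k'\otimes_kV$. As in \cite[Section 6.5]{BJ2}, the \emph{support
variety} $\V_R(M)\subseteq k'\otimes_kV$ is the set \eqref{Eq:variety} formed
for the $Q'/IQ'$-module $Q'\otimes_QM$. If $k$ is algebraically closed one can
take $Q'=Q$, and \emph{if $c\le2$ we allow $Q'=Q$ for every $k$}. For
$M\in\sing(R)$ one puts $\V_R(M)=\V_R(X_M)$; free summands do not matter here,
by \eqref{Eq:koszul}.

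The next lemma is the heart of the proof. Let $(P,\m,k)$ be a local ring,
$J\subseteq\m$ an ideal and $M$ a $P/J$-module. Write $M=F/K$ with $F$ free
over $P$, so that $JF\subseteq K$. For $y\in J$, multiplication by $y$ carries
$K+\m F$ into $\m K$. It therefore induces a map of finite-dimensional
$k$-vector spaces
$$\mu_y\colon M/\m M\longrightarrow(JF+\m K)/\m K,$$
which depends $P$-linearly on $y$.

\begin{lemma}\label{Lem:syzygy}
Suppose that $P/J$ is not a direct summand of $M$. If $y\in J$ is a
non-zerodivisor in $P$ and $\pd_{P/(y)}M\le1$, then $\mu_y$ is bijective.
\end{lemma}

\begin{proof}
The module $K/yF$ is the kernel of $F/yF\to M$, so it is free over $P/(y)$.
The exact sequence of $P/(y)$-modules
$$0\longrightarrow F/K\xrightarrow{\ y\ }K/yK\longrightarrow K/yF
\longrightarrow0$$
therefore splits. Tensoring it with $k$ shows that $y$ induces an injection
$M/\m M\to K/\m K$, and so $\mu_y$ is injective.

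The module $L=K/(yF+JK)$ is the reduction of $K/yF$ modulo $J$, so it is free
over $P/J$. Multiplication by any $z\in J$ induces a map $M=F/K\to L$. Its
image lies in $\m L$, since otherwise one of its coordinates would be a
surjection $M\to P/J$, which would split. Thus $JF\subseteq yF+\m K$, and
$\mu_y$ is surjective.
\end{proof}

We deduce the hypersurface test for finite projective dimension.

\begin{proposition}\label{Prop:test}
Let $(P,\m,k)$ be a local ring, $J$ the ideal generated by a regular sequence
$x_1,\dots,x_r$ with $r\ge1$, and $M$ a $P/J$-module. If $r\ge2$, assume that
$k$ is algebraically closed. Then $\pd_{P/J}M$ is finite if and only if
$\pd_{P/(y)}M$ is finite for every $y\in J\setminus\m J$.
\end{proposition}

\begin{proof}
The condition is necessary by \eqref{Eq:koszul}. We prove that it is
sufficient by induction on $r$, the case $r=1$ being trivial.

Let $r=2$. By \eqref{Eq:koszul}, neither the hypothesis nor the conclusion is
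affected if we replace $M$ by a syzygy over $P/J$, or remove a summand $P/J$.
So we may assume that $\depth M\ge\depth P/J$ and that $M$ has no such
summand. We claim that $M=0$. If not, then for every $y\in J\setminus\m J$ we
have
$$\pd_{P/(y)}M=\depth P/(y)-\depth M\le1,$$
and $\mu_y$ is bijective by Lemma \ref{Lem:syzygy}. Let $\lambda\in P$ lift an
eigenvalue of the endomorphism $\mu_{x_1}^{-1}\mu_{x_2}$ of the nonzero space
$M/\m M$. Then $\mu_{x_2-\lambda x_1}=\mu_{x_2}-\lambda\mu_{x_1}$ is not
injective, although $x_2-\lambda x_1\notin\m J$. This is a contradiction.

Let $r\ge3$, and put $A=P/(x_3,\dots,x_r)$. Suppose that $y=ax_1+bx_2$, where
$a$ or $b$ is a unit. Then $y,x_3,\dots,x_r$ is part of a minimal generating
set of $J$. It is therefore a regular sequence, and the ideal $J_y$ that it
generates satisfies $J_y\setminus\m J_y\subseteq J\setminus\m J$. By
induction, $M$ has finite projective dimension over $P/J_y=A/(y)$. Since this
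holds for all such $y$, the case $r=2$ applies to the regular sequence
$x_1,x_2$ in $A$, and gives $\pd_{P/J}M<\infty$.
\end{proof}

\section{Equivalences}\label{Sec:main}

We first construct the cokernel functor and find its image, and then show that
it is fully faithful. In these two results, $S$ is a Gorenstein local ring,
$x$ is a non-zerodivisor in its maximal ideal, and $R=S/(x)$.

\begin{lemma}\label{Lem:functor}
The assignment $(F,G,\phi,\psi)\mapsto\Coker\psi$ defines a triangle functor
$$C\colon\HMF(S,x)\to\stMCM(R).$$
A maximal Cohen-Macaulay $R$-module $M$ lies in the essential image of $C$ if
and only if $\pd_SM$ is finite.
\end{lemma}

\begin{proof}
Modulo $x$, a factorization becomes a two-periodic complex of free
$R$-modules. This complex is acyclic: if $\phi(a)=xb=\phi\psi(b)$, then
$a=\psi(b)$, and likewise with $\phi$ and $\psi$ interchanged. Reduction
preserves homotopies, suspensions and mapping cones, so it is a triangle
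functor $\HMF(S,x)\to\Kac(\proj R)$. Since $xF\subseteq\psi(G)$, the image of
the zeroth differential is naturally isomorphic to $\Coker\psi$. Composing
with the first functor in \eqref{Eq:buchweitz} therefore gives $C$.

Both $\Coker\psi$ and $R$ have finite projective dimension over $S$, hence so
does every module that agrees with $\Coker\psi$ up to free summands.
Conversely, if $\pd_SM$ is finite, then the Auslander-Buchsbaum formula gives
an $S$-free resolution
$$0\longrightarrow G\xrightarrow{\ \psi\ }F\longrightarrow M
\longrightarrow0.$$
As $xM=0$, there is a map $\phi\colon F\to G$ with $\psi\phi=x\cdot1_F$.
Cancelling $\psi$ on the left in $\psi\phi\psi=x\psi$ gives
$\phi\psi=x\cdot1_G$, and so $M\simeq C(F,G,\phi,\psi)$.
\end{proof}

\begin{proposition}\label{Prop:ff}
The functor $C$ is fully faithful.
\end{proposition}

\begin{proof}
For $i=1,2$, let $(F_i,G_i,\phi_i,\psi_i)$ be a factorization and put
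$M_i=\Coker\psi_i$.

Suppose that a morphism $(f,g)$ induces a map $M_1\to M_2$ which factors
through a free $R$-module. This map then lifts along the surjection
$F_2/xF_2\to M_2$ to a map $M_1\to F_2/xF_2$, which is in turn induced by some
$p\colon F_1\to F_2$. The image of $p\psi_1$ lies in $xF_2$, so $p\psi_1=xs$
for some $s\colon G_1\to F_2$. Composing with $\phi_1$ and cancelling $x$
gives $p=s\phi_1$. Since $f$ and $p$ induce the same map $M_1\to M_2$, there
is a map $t\colon F_1\to G_2$ with $f=s\phi_1+\psi_2t$. Then
$$\psi_2g=f\psi_1=xs+\psi_2t\psi_1=\psi_2(\phi_2s+t\psi_1),$$
and cancelling $\psi_2$ shows that $(f,g)$ is nullhomotopic. Thus $C$ is
faithful.

Any map $M_1\to M_2$ lifts to the $S$-free resolutions, which gives maps $f$
and $g$ with $f\psi_1=\psi_2g$. Then $\psi_2g\phi_1=xf=\psi_2\phi_2f$, so
$g\phi_1=\phi_2f$ and $(f,g)$ is a morphism. Thus $C$ is full.
\end{proof}

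We can now prove \cite[Theorem 3.5]{BJ1}. When $Q'=Q$, the condition on the
variety below is the one written there as
$\V_R(M)\subseteq\{0\}\cup V\setminus W$.

\begin{theorem}[Bergh and Jorgensen]\label{Thm:main}
Let $(Q,\n,k)$ be a regular local ring, $I$ an ideal generated by a regular
sequence of length $c\ge1$ in $\n^2$, and $R=Q/I$. Choose
$x,x_1,\dots,x_{c-1}\in I$ whose classes form a basis of $V=I/\n I$. Put
$S=Q/(x_1,\dots,x_{c-1})$, and let $W$ be the span of
$\overline x_1,\dots,\overline x_{c-1}$. Then
$(F,G,\phi,\psi)\mapsto\Coker\psi$ defines an equivalence of triangulated
categories
$$\HMF(S,x)\longrightarrow
\{M\in\sing(R)\mid\V_R(M)\cap(k'\otimes_kW)=\{0\}\}.$$
\end{theorem}

\begin{proof}
The sequence $x_1,\dots,x_{c-1},x$ is regular and generates $I$, so $S$ is
Gorenstein, $x$ is a non-zerodivisor in $S$, and $R=S/(x)$. By Lemma
\ref{Lem:functor}, Proposition \ref{Prop:ff} and \eqref{Eq:buchweitz}, taking
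cokernels is a fully faithful triangle functor $\HMF(S,x)\to\sing(R)$. Its
essential image is therefore a triangulated subcategory, and it consists of
the objects $M$ with $\pd_SX_M<\infty$. It remains to show that for an
$R$-module $X$,
$$\pd_SX<\infty\quad\Longleftrightarrow\quad
\V_R(X)\cap(k'\otimes_kW)=\{0\}.$$

Applying $Q'\otimes_Q-$ to a minimal free resolution of $X$ over $S$ gives one
of $Q'\otimes_QX$ over $Q'\otimes_QS$. We may therefore assume that $Q'=Q$,
and that $k$ is algebraically closed if $c\ge3$. If $c=1$, then $S$ is regular
and $W=0$, so both conditions hold. If $c\ge2$, put $J=(x_1,\dots,x_{c-1})$.
The nonzero vectors of $W$ are precisely the classes of the elements of
$J\setminus\n J$, so the two conditions are equivalent by Proposition
\ref{Prop:test}.
\end{proof}

The target category depends on $W$ but not on $S$, so we also recover
\cite[Corollary 3.6]{BJ1}.

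\begin{corollary}\label{Cor:independence}
In Theorem \ref{Thm:main}, two choices of $x_1,\dots,x_{c-1}$ with the same
span $W$ give triangle equivalent categories $\HMF(S,x)$. \qed
\end{corollary}

Finally, we show that for $c\ge3$ one cannot in general use the set
\eqref{Eq:variety} without extending the residue field.

\begin{example}\label{Ex:real}
Let $Q=\mathbb R[[u,v,w]]$ and $Q'=\mathbb C[[u,v,w]]$, and take $x_1=u^2$,
$x_2=v^2$ and $x=w^2$. Put $\ell=u-(1+i)v$ and $M=Q'/(\ell,v^2,w)$. This is a
nonzero module over the Artinian ring $R$, so it is maximal Cohen-Macaulay.

Let $y=au^2+bv^2$, with $a,b\in\mathbb R$ not both zero. Modulo $\ell$ we have
$y\equiv(2ai+b)v^2$, hence $M=Q'/(y,\ell,w)$. Thus $M$ is resolved by the
Koszul complex on $\ell,w$ over $Q'/(y)$, and this ring is free of rank two
over $Q/(y)$. So $\pd_{Q/(y)}M$ is finite, and the set \eqref{Eq:variety},
formed over $\mathbb R$, meets $W$ only in $0$.

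On the other hand, $S=B\otimes_{\mathbb R}\mathbb R[[w]]$ is flat over the
Artinian ring $B=\mathbb R[u,v]/(u^2,v^2)$. If $\pd_SM$ were finite, then
$\pd_BM$ would be finite too, and $M$ would be free over $B$. This is
impossible, because $uv$ annihilates $M$ and is nonzero in $B$. By Lemma
\ref{Lem:functor}, the module $M$ is not in the essential image of
$\HMF(S,x)$.
\end{example}

\begin{thebibliography}{HJK}

\bibitem[Avr]{Avramov} L.L.\ Avramov, \emph{Modules of finite virtual
projective dimension}, Invent.\ Math.\ 96 (1989), 71--101.

\bibitem[AvB]{AvramovBuchweitz} L.L.\ Avramov, R.-O.\ Buchweitz,
\emph{Support varieties and cohomology over complete intersections},
Invent.\ Math.\ 142 (2000), 285--318.

\bibitem[AvI]{AvramovIyengar} L.L.\ Avramov, S.B.\ Iyengar,
\emph{Restricting homology to hypersurfaces}, arXiv:1803.06715.

\bibitem[BJ1]{BJ1} P.A.\ Bergh, D.A.\ Jorgensen, \emph{Complete intersections
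and equivalences with categories of matrix factorizations}, arXiv:1509.04204.

\bibitem[BJ2]{BJ2} P.A.\ Bergh, D.A.\ Jorgensen, \emph{Support varieties over
complete intersections made easy}, arXiv:1509.07828.

\bibitem[BJ3]{BJ3} P.A.\ Bergh, D.A.\ Jorgensen, \emph{A generalized Dade's
Lemma for local rings}, arXiv:1601.01238.

\bibitem[Bou]{Bourbaki} N.\ Bourbaki, \emph{Alg\`ebre commutative}, Chapitre
IX, Masson, Paris, 1983.

\bibitem[BrH]{BrunsHerzog} W.\ Bruns, J.\ Herzog, \emph{Cohen-Macaulay rings},
Cambridge Stud.\ Adv.\ Math.\ 39, Cambridge University Press, 1993.

\bibitem[Buc]{Buchweitz} R.-O.\ Buchweitz, \emph{Maximal Cohen-Macaulay
modules and Tate cohomology}, Math.\ Surveys Monogr.\ 262, Amer.\ Math.\ Soc.,
2021 (manuscript of 1986).

\bibitem[BuW]{BurkeWalker} J.\ Burke, M.E.\ Walker, \emph{Matrix
factorizations over projective schemes}, Homology Homotopy Appl.\ 14 (2012),
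no.\ 2, 37--61.

\bibitem[Che]{Chen} X.-W.\ Chen, \emph{Module factorizations},
arXiv:2402.11613.

\bibitem[Dad]{Dade} E.C.\ Dade, \emph{Endo-permutation modules over
$p$-groups, II}, Ann.\ of Math.\ 108 (1978), 317--346.

\bibitem[Eis]{Eisenbud} D.\ Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans.\ Amer.\
Math.\ Soc.\ 260 (1980), 35--64.

\bibitem[HJK]{HJK} C.\ Huneke, D.A.\ Jorgensen, D.\ Katz, \emph{Fitting ideals
and finite projective dimension}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 138
(2005), 41--54.

\bibitem[Or1]{Orlov1} D.\ Orlov, \emph{Triangulated categories of
singularities and D-branes in Landau-Ginzburg models}, Proc.\ Steklov Inst.\
Math.\ 246 (2004), 227--248.

\bibitem[Or2]{Orlov2} D.\ Orlov, \emph{Matrix factorizations for nonaffine
LG-models}, Math.\ Ann.\ 353 (2012), 95--108.

\bibitem[Tat]{Tate} J.\ Tate, \emph{Homology of Noetherian rings and local
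rings}, Illinois J.\ Math.\ 1 (1957), 14--27.

\bibitem[Yos]{Yoshino} Y.\ Yoshino, \emph{Cohen-Macaulay modules over
Cohen-Macaulay rings}, London Math.\ Soc.\ Lecture Note Ser.\ 146, Cambridge
University Press, 1990.

\end{thebibliography}

\end{document}
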